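\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak p}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Symmetric cycles of H\'enon maps]{Uniform bounds for rational symmetric cycles of H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a polynomial $f$ over a number field $K$, let $H_f$ be the H\'enon map $(x,y)\mapsto(y,f(y)-x)$, and call a cycle of $H_f$ symmetric if it is preserved by the exchange of coordinates. We prove unconditionally that, for any $P$ of degree $d\ge5$, the periods prime to $6$ of the $K$-rational symmetric cycles of $H_{P+c}$ are bounded independently of $c\in K$. For $P=y^d$ the bound extends to all periods not divisible by $4$. Over $\Q$, if $P$ is monic with integer coefficients and its degree is a power of $2$ greater than $2$, we show that the only possible periods prime to $6$ are $1$, $5$ and $7$.
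\end{abstract}

\section{Introduction}

Let $K$ be a number field and let $f\in K[y]$ have degree $d\ge2$. The \textit{H\'enon map}
\[H_f(x,y)=(y,\,f(y)-x)\]
is an area-preserving automorphism of the affine plane. A finite orbit of $H_f$ is called a \textit{cycle}, and its cardinality is its \textit{period}. The cycle is \textit{$K$-rational} if it is contained in $K^2$.

Silverman \cite{silverman_henon} showed that a H\'enon map has only finitely many rational periodic points. By analogy with the conjecture of Morton and Silverman \cite{morton-silverman} for endomorphisms, one expects their number to be bounded in terms of $d$ and $K$ alone; see \cite{ingram,kkps} for discussions of this conjecture. It is open even for the maps $H_{y^d+c}$ with $c\in\Q$ and $d$ a fixed even integer.

The involution $\sigma(x,y)=(y,x)$ conjugates $H_f$ to its inverse, so it permutes the cycles of $H_f$. A cycle fixed by $\sigma$ is called \textit{symmetric}. These cycles are a classical object in the theory of reversible systems \cite{devogelaere,lamb-roberts}, and over finite fields they appear to account for almost all points of the plane \cite{roberts-vivaldi}. We call a cycle \textit{diagonal} if it contains a point of the form $(x,x)$. Every diagonal cycle is symmetric. Every symmetric cycle of odd period is diagonal, because an involution of a set of odd cardinality has a fixed point. The subject of this article is the following part of the conjecture.

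\begin{prob}\label{main_problem}
Given $P\in K[y]$, decide whether the periods of the $K$-rational symmetric cycles of $H_{P+c}$ remain bounded as $c$ ranges over $K$, and determine which periods occur.
\end{prob}

Earlier bounds for rational cycles of H\'enon maps depend on the primes of bad reduction. Pezda \cite{pezda} bounded the periods of integer points, and Ingram \cite{ingram} obtained, for a family of quadratic H\'enon maps, a bound in terms of the number of bad primes. At a prime where $c$ is large the map behaves like a horseshoe \cite{adp}, and cycles of arbitrarily large period can be defined over the completion. We know of no earlier unconditional bound that is uniform in $c$ for a polynomial $P$ of even degree, even for symmetric cycles of prime period.

With $P$ fixed, we abbreviate $H_{P+c}$ to $H_c$. Our main result is as follows.

\begin{thm}\label{main_thm}
Let $K$ be a number field and let $P\in K[y]$ have degree $d\ge5$.
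\begin{enumerate}
\item There is a constant $B=B(K,P)$ such that, for every $c\in K$, a $K$-rational diagonal cycle of $H_c$ whose period is divisible by neither $3$ nor $4$ has period at most $B$. In particular, this bound holds for all $K$-rational symmetric cycles of period prime to $6$.
\item Let $k\ge4$ and $Q\in K[y]$. For all but finitely many $c\in K$, the period $N$ of every $K$-rational symmetric cycle of $H_c$ satisfies the following:
\begin{enumerate}
\item If $P(y)=Q(y^k)$, then $N\le2$ or $4\mid N$.
\item If $P(y)=Q(y^k)-y$, then $N=1$ or $3\mid N$.
\end{enumerate}
\end{enumerate}
\end{thm}

The map $H_c$ has at most $d^N$ points of period $N$, so the theorem also bounds the number of points on the cycles in question. For instance, if $d\ge5$, then the number of $K$-rational points on symmetric cycles of $H_{y^d+c}$ with period not divisible by $4$ is bounded independently of $c$.

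For certain degrees over $\Q$ the periods prime to $6$ can be listed, and the list depends neither on the polynomial nor on the degree.

\begin{thm}\label{explicit_thm}
Let $d\ge4$ be a power of $2$. If $P\in\Z[y]$ is monic of degree $d$ and $c\in\Q$, then every $\Q$-rational symmetric cycle of $H_{P+c}$ with period prime to $6$ has period $1$, $5$ or $7$. For each such $d$, all three periods occur for suitable $P$ and $c$.
\end{thm}

These results solve Problem \ref{main_problem} only for the periods specified, and they fall short of the full conjecture. We prove nothing about cycles that are not symmetric, or about periods divisible by $12$. The constant $B$ depends on $P$ and $K$, and it is not effective.

The plan of converting a cycle into a solution of a diophantine equation comes from dimension one. Narkiewicz \cite{narkiewicz} and Morton and Silverman \cite{morton-silverman_units} formed units from differences of periodic points. Looper \cite{looper} studied such differences at the bad primes and deduced uniform boundedness for $z^d+c$ from conjectures of $abc$ type. Zhang \cite{zhang} has recently treated that family for $d\ge4$, with conditional results for $d=2,3$. We claim no originality for this plan, or for the descent to Fermat curves in \S\ref{fermat_section}, which is that of Darmon and Granville \cite{darmon-granville}. The new difficulty in dimension two is that a difference of coordinates of two periodic points can be divisible by arbitrary primes of good reduction. We overcome it by comparing a symmetric cycle with its own reflections. This singles out a few differences whose valuations are controlled at every prime outside a fixed finite set, and which satisfy a three-term linear relation.

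In \S\ref{cycles_section} we define these differences and record their formal properties. In \S\ref{tools_section} we compute their valuations and prove two results on heights. Theorems \ref{main_thm} and \ref{explicit_thm} are proved in \S\ref{specialization_section}, using two statements about Fermat curves that are established in \S\ref{fermat_section}. Appendix \ref{data_appendix} contains examples.

\section{Symmetric cycles}\label{cycles_section}

Let $A$ be a commutative ring and let $f\in A[y]$. By an \textit{$f$-sequence} we mean a sequence $(x_i)_{i\in\Z}$ in $A$ satisfying
\begin{equation}\label{recurrence}
x_{i-1}+x_{i+1}=f(x_i)\quad\text{for all }i.
\end{equation}
Equivalently, the points $(x_i,x_{i+1})$ form an orbit of $H_f$. An $f$-sequence is determined by any two consecutive terms. For every integer $J$, the shifted sequence $(x_{J+i})$ and the reflected sequence $(x_{J-i})$ are again $f$-sequences.

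Cycles of period $N$ correspond to $f$-sequences of least period $N$, taken up to shifts. Over a field, the equations \eqref{recurrence} with $i\in\Z/N\Z$ have no solutions at infinity when $\deg f\ge2$. B\'ezout's theorem therefore gives the bound $d^N$ used in the introduction.

An integer $a$ is a \textit{center} of the sequence if $x_{a-i}=x_i$ for all $i$. A cycle is symmetric exactly when $(x_1,x_0)=(x_{a-1},x_a)$ for some $a$, that is, when its sequence has a center. Shifting the sequence changes the center by an arbitrary even integer. Hence we may always arrange that $a=0$ or $a=1$. For a diagonal cycle we may take $a=1$, which means that $x_0=x_1$.

\begin{notation}
For an $f$-sequence $(x_i)$ and $j\in\Z$, we put
\[u_{2j}=x_{j+1}-x_{j-1}\quad\text{and}\quad u_{2j+1}=x_{j+1}-x_j.\]
\end{notation}

Thus $u_J$ measures the failure of $J$ to be a center. More precisely, let $w_i=x_i-x_{J-i}$ and $j=\lfloor J/2\rfloor+1$. Then
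\begin{equation}\label{reflection_eq}
w_j=u_J,\qquad w_{j-1}=\begin{cases}0&\text{if $J$ is even},\\-u_J&\text{if $J$ is odd}.\end{cases}
\end{equation}

\begin{lem}\label{center_lem}
Suppose that $(x_i)$ has least period $N$ and that $a$ is a center. Then $u_J=0$ if and only if $N\mid J-a$.
\end{lem}
\begin{proof}
By \eqref{reflection_eq}, $u_J=0$ if and only if the $f$-sequences $(x_i)$ and $(x_{J-i})$ agree at the indices $j-1$ and $j$, and hence everywhere. Since $x_{J-i}=x_{i-(J-a)}$, this says that $J-a$ is a period.
\end{proof}

Next to a center, the differences $u_J$ satisfy some special identities.

\begin{lem}\label{identity_lem}
Let $(x_i)$ be an $f$-sequence with center $a\in\{0,1\}$.
\begin{enumerate}
\item If $a=1$, then
\[u_2=u_3=x_2-x_1,\qquad u_5=f(x_2)-f(x_1),\qquad u_4=u_3+u_5.\]
\item Let $m\in\{3,4\}$ and $f_m(y)=f(y)+(4-m)y$. Then there are terms $\xi,\eta$ of the sequence such that
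\[\eta-\xi=u_{a+m-2}\quad\text{and}\quad f_m(\eta)-f_m(\xi)=u_{a+m}.\]
\end{enumerate}
\end{lem}
\begin{proof}
If $a=1$, then $x_0=x_1$. This gives $u_2=u_3$ and
\[f(x_2)-f(x_1)=(x_1+x_3)-(x_0+x_2)=x_3-x_2=u_5.\]
The relation $u_4=u_3+u_5$ is clear from the definitions. This proves (1), and also (2) for $a=1$, with $(\xi,\eta)=(x_1,x_2)$.

If $a=0$, then $x_{-1}=x_1$, so $f(x_0)=2x_1$. For $m=3$ take $(\xi,\eta)=(x_0,x_1)$. Then $\eta-\xi=u_1$ and
\[f_3(x_1)-f_3(x_0)=(x_0+x_2)-2x_1+(x_1-x_0)=u_3.\]
For $m=4$ take $(\xi,\eta)=(x_0,x_2)$. Then $\eta-\xi=u_2$ and
\[f(x_2)-f(x_0)=(x_1+x_3)-2x_1=u_4.\qedhere\]
\end{proof}

\section{Valuations and heights along a cycle}\label{tools_section}

Let $F$ be a field with a discrete non-archimedean absolute value, and let $P\in F[y]$ have degree $d\ge2$. We say that $P$ is \textit{admissible} if all its coefficients have absolute value at most $1$, and both $d$ and the leading coefficient have absolute value $1$. In that case $P(y)+y$ is admissible as well.

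\begin{lem}\label{size_lem}
Let $P$ be admissible, let $c\in F$, and put $R=|c|^{1/d}$. Let $(x_i)$ be a bounded $(P+c)$-sequence in $F$.
\begin{enumerate}
\item If $|c|\le1$, then $|x_i|\le1$ for all $i$.
\item If $|c|>1$, then $|x_i|=R$ for all $i$, and every $x_i/x_0$ reduces to a $d$th root of unity in the residue field.
\item If $x,x'\in F$ satisfy $|x|=|x'|=R>1$ and $|x-x'|<R$, then
\[|P(x)-P(x')|=R^{d-1}|x-x'|.\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $i$ for which $M=|x_i|$ is maximal. If $M>\max(1,R)$, then $|P(x_i)+c|=M^d>M$, contrary to \eqref{recurrence}. Hence $M\le\max(1,R)$, and (1) follows.

Now let $|c|>1$. If $|x_i|<R$ for some $i$, then $|P(x_i)+c|=R^d>R$, again contrary to \eqref{recurrence}. So $|x_i|=R$ for all $i$. By \eqref{recurrence} we have $|P(x_i)-P(x_0)|\le R$. The terms of $P(x_i)$ other than the leading one have absolute value at most $R^{d-1}$, so $|x_i^d-x_0^d|\le R^{d-1}$. This proves (2).

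For (3), write $P=\sum b_ny^n$ and suppose that $x\ne x'$. Then
\[\frac{P(x)-P(x')}{x-x'}=\sum_{n=1}^db_n\sum_{l=0}^{n-1}x^l\,x'^{\,n-1-l}.\]
The terms with $n<d$ have absolute value at most $R^{d-2}$. The term with $n=d$ is $b_dx^{d-1}$ times an element with the same reduction as $d$, so it has absolute value $R^{d-1}$.
\end{proof}

\begin{lem}\label{expansion_lem}
With the notation of Lemma \ref{size_lem}, suppose that $|c|>1$. Let $(x_i)$ and $(x_i')$ be bounded $(P+c)$-sequences, and put $w_i=x_i-x_i'$. If $w_j\ne0$ and $|w_{j-1}|\le|w_j|$, then there is an integer $t\ge0$ such that
\[|w_{j+t}|=R\quad\text{and}\quad|w_j|=R^{1-(d-1)t}.\]
\end{lem}
\begin{proof}
We have $|w_i|\le R$ for all $i$. If $|w_j|=R$, take $t=0$. Otherwise, Lemma \ref{size_lem}(3) and the relation
\[w_{j+1}=P(x_j)-P(x_j')-w_{j-1}\]
show that $|w_{j+1}|=R^{d-1}|w_j|$. The hypothesis then holds with $j+1$ in place of $j$. Thus the absolute value is multiplied by $R^{d-1}$ at each step for as long as it is less than $R$. Since it never exceeds $R$, it equals $R$ after finitely many steps.
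\end{proof}

From now on $K$ is a number field and $P\in K[y]$ has degree $d\ge2$. We fix a finite set $S$ of primes of $K$ such that $P$ is admissible at every prime outside $S$. The set $S$ does not depend on $c$.

\begin{prop}\label{valuation_prop}
Let $c\in K$, and let $(x_i)$ be a $(P+c)$-sequence in $K$ with least period $N$ and center $a$. Let $\p\notin S$.
\begin{enumerate}
\item If $\ord_\p c\ge0$, then the $x_i$ are integral at $\p$, and $\ord_\p u_J$ depends only on $\gcd(J-a,N)$.
\item If $\ord_\p c<0$ and $u_J\ne0$, then $\ord_\p u_J-\ord_\p x_0$ is an integer multiple of $(d-1)\ord_\p x_0$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), integrality follows from Lemma \ref{size_lem}(1). For $r\ge1$, the reduction of the sequence modulo $\p^r$ has center $a$, and its least period $N_r$ divides $N$. By Lemma \ref{center_lem} applied to this reduction, $\ord_\p u_J\ge r$ if and only if $N_r\mid J-a$. The latter condition is equivalent to $N_r\mid\gcd(J-a,N)$.

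In case (2), apply Lemma \ref{expansion_lem} to the sequences $(x_i)$ and $(x_{J-i})$. Its hypothesis holds by \eqref{reflection_eq}, and it gives $|u_J|=|x_0|^{1-(d-1)t}$ for some integer $t$.
\end{proof}

We write $h$ for the absolute logarithmic Weil height.

\begin{lem}\label{height_lem}
There is a constant $C=C(K,P)$ such that, for every $c\in K$, every periodic $(P+c)$-sequence in $K$, and all indices $i,j$,
\[\Bigl|h(x_i)-\frac{h(c)}d\Bigr|\le C\quad\text{and}\quad h(x_i-x_j)\le\frac{h(c)}d+C.\]
In particular, each map $H_c$ has finitely many periodic points in $K^2$.
\end{lem}
\begin{proof}
For a place $v$ of $K$, put $R_v=\max(1,|c|_v)^{1/d}$. If $v$ is finite and not in $S$, then $\max(1,|x_i|_v)=R_v$ by Lemma \ref{size_lem}. It therefore suffices to show, at each of the finitely many other places, that the ratio of $\max(1,|x_i|_v)$ to $R_v$ is bounded above and below independently of $c$ and $i$.

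Fix such a place and drop it from the notation. Choose $A\ge1$ with
\[A^{-1}\max(1,|x|)^d\le\max(1,|P(x)|)\le A\max(1,|x|)^d\]
for all $x$, and let $M=\max(1,\max_i|x_i|)$. By \eqref{recurrence} we have $M^d\le A(R^d+2M)$. Hence $M\le A'R$, where $A'\ge1$ depends only on $A$ and $d$. Using \eqref{recurrence} again,
\[|c|\le A\max(1,|x_i|)^d+2A'R.\]
If $R^{d-1}\ge4A'$, this gives $R^d\le2A\max(1,|x_i|)^d$. Otherwise $R$ is bounded, and the lower bound is trivial. The last assertion follows from Northcott's theorem.
\end{proof}

Diagonal orbits are parametrized by a plane. To a point $(s,t)\in\A^2$ we attach the parameter
\begin{equation}\label{parameter_eq}
c(s,t)=s+t-P(s)
\end{equation}
and the $(P+c(s,t))$-sequence with $x_0=x_1=s$ and $x_2=t$. The next proposition deals with curves in this plane. Results of this kind for one-parameter families are due to Ingram \cite{ingram}; we give a direct proof of the one we need.

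\begin{prop}\label{curve_prop}
Let $Y\subset\A^2$ be a curve over $K$, and let $\Sigma$ be the set of points of $Y(K)$ whose attached sequence is periodic. Then the least periods of these sequences are bounded.
\end{prop}
\begin{proof}
We may assume that $Y$ is irreducible and that $\Sigma$ is infinite, so that $Y$ is geometrically irreducible. The parameter \eqref{parameter_eq} and the terms of the attached sequence are polynomials in $s$ and $t$. Let $\gamma$ and $X_i$ denote their restrictions to $Y$.

By Lemma \ref{height_lem}, the function $\gamma$ takes each value only finitely often on $\Sigma$. Hence $\gamma$ is nonconstant and $h\circ\gamma$ is unbounded on $\Sigma$. Let $\delta=\deg\gamma$. For any function $g$ on $Y$, the ratio $h(g(z))/h(\gamma(z))$ tends to $(\deg g)/\delta$ as $h(\gamma(z))\to\infty$; see \cite[\S B.3]{hindry-silverman}. Lemma \ref{height_lem} therefore implies that $\deg X_i\le\delta$ for every $i$.

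Choose a place of $F=\bar K(Y)$ at which $\gamma$ has a pole, and put $|g|=2^{-\ord g}$ for $g\in F$. Then $P$ is admissible, $|\gamma|>1$, and $|X_i|\le2^\delta$. By Lemma \ref{size_lem}(2), all the $X_i$ have the same absolute value $R\ge2$, and they fall into at most $d$ classes under the relation $|X_i-X_j|<R$.

Let $T=2\delta+2$. By the pigeonhole principle there are indices $i<j$ such that the differences $w_l=X_{i+l}-X_{j+l}$ satisfy $|w_l|<R$ for $-T\le l\le T$. Suppose that $w_0$ and $w_1$ are not both zero, and let $w$ be one of them with the larger absolute value. If $|w_0|\le|w_1|$, apply Lemma \ref{expansion_lem} at the index $1$. Otherwise, apply it at the index $1$ after the reflection $l\mapsto1-l$. In both cases the integer $t$ of that lemma is at least $T$, so
\[|w|\le R^{1-T}\le2^{1-T}.\]
Thus $w$ is a nonzero function of degree at most $2\delta$ with a zero of order at least $2\delta+1$, which is absurd.

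It follows that $w_0=w_1=0$, so $j-i$ is a period of the sequence $(X_l)$. It is then a period of the sequence attached to every point of $Y$.
\end{proof}

\section{Specializations of $H_c$}\label{specialization_section}

We keep the notation $K$, $P$, $d$, $S$ of \S\ref{tools_section}. Arbitrary polynomials are treated in \S\ref{general_section}, polynomials with a rotational symmetry in \S\ref{rotation_section}, and the polynomials of Theorem \ref{explicit_thm} in \S\ref{explicit_section}.

\subsection{Arbitrary polynomials}\label{general_section}

\begin{lem}\label{fermat_point_lem}
Let $c\in K$, and let $(x_i)$ be a $(P+c)$-sequence in $K$ with $x_0=x_1$. Suppose that its least period $N$ is greater than $2$ and is divisible by neither $3$ nor $4$. Then $u_3,u_4,u_5$ are nonzero, and the numbers $\alpha=u_3/u_4$ and $\beta=u_5/u_4$ satisfy
\[\alpha+\beta=1,\qquad\ord_\p\alpha\equiv\ord_\p\beta\equiv0\pmod{d-1}\quad\text{for all }\p\notin S.\]
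\end{lem}
\begin{proof}
The sequence has center $a=1$, and $N$ divides none of $2,3,4$. So $u_3,u_4,u_5$ are nonzero by Lemma \ref{center_lem}, and $\alpha+\beta=1$ by Lemma \ref{identity_lem}(1).

Let $\p\notin S$. If $\ord_\p c<0$, the congruences follow from Proposition \ref{valuation_prop}(2). Suppose that $\ord_\p c\ge0$. Since $\gcd(1,N)=\gcd(3,N)$ and $\gcd(2,N)=\gcd(4,N)$, Proposition \ref{valuation_prop}(1) gives
\[\ord_\p u_2=\ord_\p u_4\quad\text{and}\quad\ord_\p u_3=\ord_\p u_5.\]
But $u_2=u_3$, so $\alpha$ and $\beta$ are units at $\p$.
\end{proof}

\begin{prop}\label{general_prop}
Suppose that $d\ge5$. Then there is a bound, independent of $c\in K$, for those periods of $K$-rational diagonal cycles of $H_c$ that are divisible by neither $3$ nor $4$.
\end{prop}
\begin{proof}
Consider such a cycle of period greater than $2$, and index its sequence so that $x_0=x_1$. Since $d-1\ge4$, Lemma \ref{fermat_point_lem} and Proposition \ref{faltings_prop} show that $\rho=u_5/u_3$ belongs to a finite set depending only on $K$ and $P$. By Lemma \ref{identity_lem}(1), the point $(s,t)=(x_1,x_2)$ lies on the curve
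\[\frac{P(t)-P(s)}{t-s}=\rho,\]
whose left side is a polynomial of degree $d-1$. Moreover, $c=c(s,t)$, and $(x_i)$ is the sequence attached to $(s,t)$. Now apply Proposition \ref{curve_prop} to each of these finitely many curves.
\end{proof}

\begin{rem}
Let $d\ge2$ and $e\ge1$ satisfy $e(d-1)\ge4$. Restrict $c$ to the elements of $K$ whose negative valuations outside $S$ are all divisible by $de$. At a prime $\p\notin S$ with $\ord_\p c<0$ we then have $e\mid\ord_\p x_0$. By Proposition \ref{valuation_prop}(2), the congruences of Lemma \ref{fermat_point_lem} hold modulo $e(d-1)$, so Proposition \ref{general_prop} holds for these $c$ with the same proof. This applies, for example, to the quadratic maps $H_{y^2+c}$ over $\Q$ for which the denominator of $c$ is an eighth power.
\end{rem}

\subsection{Polynomials with a rotational symmetry}\label{rotation_section}

For these polynomials the second identity in Lemma \ref{identity_lem}(2) factors, and the linear factors give a different three-term relation.

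\begin{prop}\label{rotation_prop}
Let $m\in\{3,4\}$. Suppose that $d\ge5$ and that
\[P(y)+(4-m)y=Q(y^k)\]
for some $k\ge4$ and $Q\in K[y]$. Then there are only finitely many $c\in K$ for which $H_c$ has a $K$-rational symmetric cycle whose period $N$ satisfies $m\nmid N$ and $N\nmid m-2$.
\end{prop}
\begin{proof}
We may enlarge $K$, and so we assume that it contains the $k$th roots of unity. Let $(x_i)$ be the sequence of such a cycle, indexed so that it has a center $a\in\{0,1\}$. Lemma \ref{identity_lem}(2) provides terms $\xi,\eta$ with
\begin{equation}\label{rotation_eq}
\eta-\xi=u_{a+m-2}\quad\text{and}\quad Q(\eta^k)-Q(\xi^k)=u_{a+m}.
\end{equation}
The hypotheses on $N$ imply that $\gcd(m-2,N)=\gcd(m,N)\ne N$. In particular, both numbers in \eqref{rotation_eq} are nonzero, by Lemma \ref{center_lem}.

For each $k$th root of unity $\zeta\ne1$, put $\ell_\zeta=\eta-\zeta\xi$. Then
\begin{equation}\label{factor_eq}
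\frac{u_{a+m}}{u_{a+m-2}}=\Theta(\xi^k,\eta^k)\prod_{\zeta\ne1}\ell_\zeta,\qquad\text{where }\ \Theta(s,t)=\frac{Q(t)-Q(s)}{t-s}\in K[s,t].
\end{equation}
Hence no $\ell_\zeta$ is zero. We claim that, for every $\p\notin S$, the class of $\ord_\p\ell_\zeta$ modulo $d-1$ is independent of $\zeta$.

If $\ord_\p c\ge0$, then the left side of \eqref{factor_eq} is a unit at $\p$, by Proposition \ref{valuation_prop}(1). All the factors on the right are integral at $\p$, so every $\ell_\zeta$ is a unit.

If $\ord_\p c<0$, then $|\eta|=|\zeta\xi|=R>1$ in the $\p$-adic absolute value, where $R=|x_0|$. Either $|\ell_\zeta|=R$ or $|\ell_\zeta|<R$. In the second case, Lemma \ref{size_lem}(3) applied to the admissible polynomial $Q(y^k)$ gives
\[|u_{a+m}|=\bigl|Q(\eta^k)-Q((\zeta\xi)^k)\bigr|=R^{d-1}|\ell_\zeta|.\]
In view of Proposition \ref{valuation_prop}(2), both cases yield $\ord_\p\ell_\zeta\equiv\ord_\p x_0\pmod{d-1}$. This proves the claim.

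Since $k\ge4$, we can fix three distinct $k$th roots of unity $\zeta_1,\zeta_2,\zeta_3$ different from $1$. The corresponding numbers $\ell_1,\ell_2,\ell_3$ satisfy
\[(\zeta_2-\zeta_3)\ell_1+(\zeta_3-\zeta_1)\ell_2+(\zeta_1-\zeta_2)\ell_3=0.\]
By the claim and Proposition \ref{faltings_prop}, the ratio $\ell_1/\ell_3$ lies in a finite set independent of $c$. The same is therefore true of the point $(\xi:\eta)$ of the projective line.

Fix one of these points $(r:s)$, with $r,s\in K$, and write $(\xi,\eta)=(r\tau,s\tau)$. Since $r$ and $s$ are not both zero, Lemma \ref{height_lem} gives $h(\tau)=h(c)/d+O(1)$. The polynomial
\[g(y)=Q(s^ky^k)-Q(r^ky^k)\]
has no terms of degree less than $k$, and $g(\tau)=u_{a+m}\ne0$. Hence $\deg g\ge k$. As $u_{a+m}$ is a difference of two terms of the sequence, Lemma \ref{height_lem} now gives
\[\frac kd\,h(c)\le h(g(\tau))+O(1)\le\frac1d\,h(c)+O(1).\]
The implied constants depend only on $K$, $P$, $r$ and $s$. Thus $h(c)$ is bounded, and there are finitely many possibilities for $c$.
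\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Part (1) is Proposition \ref{general_prop}, together with the fact that symmetric cycles of odd period are diagonal. Parts (2a) and (2b) are the cases $m=4$ and $m=3$ of Proposition \ref{rotation_prop}.
\end{proof}

\begin{rem}
If $m\mid N$, then the quotient in \eqref{factor_eq} can be divisible by primes modulo which the cycle has period $m$, and we have no control over these primes. This is why the argument does not reach all periods. The period $m$ itself can occur for infinitely many $c$; see Appendix \ref{data_appendix}.
\end{rem}

\subsection{Degrees that are powers of two}\label{explicit_section}

We begin with a local fact. Its proof is the usual lifting argument; compare \cite{pezda}.

\begin{lem}\label{three_lem}
Let $f\in\Z_3[y]$. If a cycle of $H_f$ in $\Z_3^2$ has period $N$ prime to $6$, then $N\in\{1,5,7\}$.
\end{lem}
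\begin{proof}
Let $z$ be a point of the cycle, and let $N_r$ be its period modulo $3^r$. Then $N_r\mid N_{r+1}\mid N$, and $N_r=N$ for large $r$.

Fix $r\ge1$ and put $g=H_f^{N_r}$. By Taylor's formula, $g$ acts on the nine classes $z+3^rv$ modulo $3^{r+1}$ through the affine map
\[v\mapsto Dg(z)\,v+3^{-r}(g(z)-z)\]
of $\F_3^2$. This map is invertible, because $g$ has Jacobian determinant $1$. The quotient $N_{r+1}/N_r$ is the length of the orbit of $0$, so it divides the order $2^4\cdot3^3$ of the affine group of $\F_3^2$. Being prime to $6$, it equals $1$. Hence $N=N_1\le9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit_thm}]
Here $K=\Q$, and we may take $S=\{2\}$. Consider a rational symmetric cycle whose period $N>1$ is prime to $6$. It is diagonal, so we may index its sequence so that $x_0=x_1$. The number $d-1$ is odd and at least $3$. By Lemma \ref{fermat_point_lem} and Proposition \ref{modular_prop}, the ratios of the numbers
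\[u_3=x_2-x_1,\qquad u_4=x_3-x_1,\qquad u_5=x_3-x_2\]
all belong to $\{\pm1,\pm2,\pm1/2\}$. In particular, these three numbers have the same $3$-adic absolute value.

Suppose that $c\notin\Z_3$. By Lemma \ref{size_lem}(2), the numbers $x_1,x_2,x_3$ have the same $3$-adic absolute value $R>1$. Since $\F_3$ has only two nonzero elements, two of them are at distance less than $R$. Hence $|u_3|<R$. Lemmas \ref{identity_lem}(1) and \ref{size_lem}(3) then give $|u_5|=R^{d-1}|u_3|$, a contradiction.

Therefore $c\in\Z_3$, and the cycle lies in $\Z_3^2$ by Lemma \ref{size_lem}(1). Lemma \ref{three_lem} shows that $N=5$ or $N=7$. Examples with $N=1,5,7$ in each degree are given in Appendix \ref{data_appendix}.
\end{proof}

\section{Rational points on Fermat curves}\label{fermat_section}

It remains to prove the two diophantine statements used in \S\ref{specialization_section}. The first is an instance of the descent in \cite{darmon-granville}.

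\begin{prop}\label{faltings_prop}
Let $K$ be a number field and $S$ a finite set of primes of $K$. Let $n\ge4$ and $\lambda,\mu\in K^*$. Then there are only finitely many pairs $\alpha,\beta\in K^*$ such that
\[\lambda\alpha+\mu\beta=1,\qquad\ord_\p\alpha\equiv\ord_\p\beta\equiv0\pmod n\quad\text{for all }\p\notin S.\]
\end{prop}
\begin{proof}
The classes in $K^*/K^{*n}$ whose valuations outside $S$ are all divisible by $n$ form a finite group. This follows from the finiteness of the class group and the finite generation of the $S$-units; see \cite[\S VIII.1]{silverman_aec}. Hence $\alpha=\alpha_0X^n$ and $\beta=\beta_0Y^n$, where $X,Y\in K^*$ and $\alpha_0,\beta_0$ belong to a fixed finite set. The point $(X,Y)$ lies on the curve
\[\lambda\alpha_0X^n+\mu\beta_0Y^n=1,\]
which has genus $(n-1)(n-2)/2\ge3$. By Faltings's theorem \cite{faltings}, each of these curves has finitely many $K$-rational points.
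\end{proof}

When $K=\Q$ and $S=\{2\}$, the rational points on the curves that we need are known.

\begin{thm}\label{modular_thm}
Let $\ell$ be an odd prime and let $0\le r<\ell$. If $X,Y,Z$ are nonzero, pairwise coprime integers with $X^\ell+2^rY^\ell+Z^\ell=0$, then $r=1$ and $|XYZ|=1$.
\end{thm}

For $\ell=3$ this is classical and goes back to Euler and Legendre; see \cite[Chap. 15]{mordell}. For $\ell\ge5$ it is due to Wiles \cite{wiles} when $r=0$, to Darmon and Merel \cite{darmon-merel} when $r=1$, and to Ribet \cite{ribet} when $r\ge2$.

\begin{prop}\label{modular_prop}
Let $n\ge3$ be odd. Suppose that $\alpha,\beta\in\Q^*$ satisfy $\alpha+\beta=1$, and that $n$ divides $\ord_p\alpha$ and $\ord_p\beta$ for every odd prime $p$. Then
\[(\alpha,\beta)\in\{(1/2,1/2),\ (2,-1),\ (-1,2)\}.\]
\end{prop}
\begin{proof}
Write $\alpha=A/C$ and $\beta=B/C$, where $A,B,C$ are pairwise coprime integers with $A+B=C$. By coprimality, every odd prime divides each of $A,B,C$ to an exponent divisible by $n$. Exactly one of the three integers is even.

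Let $\ell$ be a prime factor of $n$. Since $\ell$ is odd, the numbers $A,B,-C$ are, in some order, of the form $X^\ell$, $2^rY^\ell$, $Z^\ell$ with $0\le r<\ell$. By Theorem \ref{modular_thm}, their absolute values are $1,2,1$.
\end{proof}

\appendix
\section{Cycle data}\label{data_appendix}

We list here the examples referred to in the text. Each cycle is specified by one period $(x_0,\dots,x_{N-1})$ of its sequence. In every case $x_0=x_1$, so the cycle is diagonal. Period $1$ is realized in every degree by $f=y^d$ and the point $(0,0)$.

\subsection*{Periods 3 and 4}
Let $d$ be even and $t\in K^*$.
\begin{itemize}
\item For $f=y^d-y+t-t^d$, the sequence $(t,t,-t)$ has period $3$.
\item For $f=y^d-t^d$, the sequence $(t,t,-t,-t)$ has period $4$.
\end{itemize}
So Theorem \ref{main_thm}(2) would be false if these periods were not allowed.

\subsection*{Periods 5 and 7}
Let $f$ be a polynomial with $f(1/2)=f(-1/2)=1$. Substitution in \eqref{recurrence} shows the following.
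\begin{itemize}
\item If $f(3/2)=2$, then $\bigl(\frac32,\frac32,\frac12,-\frac12,\frac12\bigr)$ has period $5$.
\item If $f(3/2)=0$, then $\bigl(-\frac12,-\frac12,\frac32,\frac12,-\frac12,\frac12,\frac32\bigr)$ has period $7$.
\end{itemize}
In degree $4$ these conditions are met by
\[f=y^4-2y^2+\tfrac{23}{16}\qquad\text{and}\qquad f=y^4-3y^2+\tfrac{27}{16},\]
respectively.

Now let $d=2^k$ with $k\ge3$, and put $D=d/2$. For $j\ge1$, let
\[e_j=(3/2)^{2j}-(1/2)^{2j}=(9^j-1)/4^j.\]
Then $e_j\in\Z[1/2]$ and $\ord_2e_j=3+\ord_2j-2j$. Hence $e_1=2$ and $e_{D-1}$ generate the additive group $2^{5-2D}\Z$. This group contains $\pm1$, and it contains $e_D$ because $\ord_2e_D=k+2-2D\ge5-2D$. For either choice of sign there are thus integers $b,b'$ with $e_D+be_{D-1}+b'e_1=\pm1$. Take
\[P=y^d+by^{d-2}+b'y^2\quad\text{and}\quad c=1-P(1/2).\]
Then $f=P+c$ satisfies $f(\pm1/2)=1$, and $f(3/2)$ equals $2$ or $0$ according to the sign chosen.

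\end{document}
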